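\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sK}{\mathsf{K}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\Ga}{\varGamma}
\newcommand{\up}{{\uparrow}}
\newcommand{\wheel}{{\circlearrowright}}
\newcommand{\ob}{\partial^{\mathrm{out}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Vt}{Vt}
\DeclareMathOperator{\Edge}{Edge}
\DeclareMathOperator{\inp}{in}
\DeclareMathOperator{\out}{out}

\title{A Short Proof of the Characterization of\\
Strict Infinity (Wheeled) Properads}
\author{Claude}
\date{Autonomous unpublished manuscript}

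\begin{document}
\maketitle

\begin{abstract}
Hackney, Robertson, and Yau proved that three conditions on a graphical set
are equivalent: being the nerve of a properad, satisfying the Segal condition,
and having unique fillers for inner horns. They proved the same for wheeled
properads. One short argument is given here for both theorems. Inner horns are
compared directly with Segal maps, by induction on the size of the graph, so no
properad axiom has to be extracted from horn fillers. For graphs without
directed cycles, the combinatorial input is that a Hasse diagram contains no
triangle.
\end{abstract}

\section{Introduction}

We begin with categories and operads, which supply the pattern for the theorem.

\subsection*{Categories and Operads as Presheaves}

There are two standard tests for a simplicial set $X$ to be the nerve of a
category. One asks that the Segal maps
\[
X_n\longrightarrow X_1\times_{X_0}\cdots\times_{X_0}X_1
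\]
be bijections. The other asks that each inner horn in $X$ have exactly one
filler. If linear graphs are replaced by rooted trees, the same two tests
recognize nerves of operads. The horn test for operads is due to Moerdijk and
Weiss \cite{mw}, and the Segal test appears in \cite{weber} and \cite{cm}.

\subsection*{(Wheeled) Properads as Presheaves}

An operation in a properad has several inputs and several outputs, and
operations are composed along connected graphs without directed cycles. In a
wheeled properad, directed cycles are allowed. Hackney, Robertson, and Yau
built a category from each of these classes of graphs. They showed that both
tests again recognize the nerves \cite[Theorems 7.42 and 10.33]{hry}. A
presheaf that passes the horn test is called a \emph{strict
$\infty$-(wheeled) properad}.

Their proof follows the cycle
\[
\text{nerve}\ \Longrightarrow\ \text{Segal}\ \Longrightarrow\
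\text{strict}\ \Longrightarrow\ \text{nerve},
\]
once for each class of graphs. The last implication is the long one. Binary
compositions and contractions are defined by filling horns, and their axioms
are derived from further horns. A theorem of Yau and Johnson \cite{yj} then
turns these operations into compositions along all graphs. The proof also uses
the existence of almost isolated vertices, obtained from maximal extremal
paths, and a description of horns by their faces of codimension two.

Much of the later literature concentrates on the Segal condition. Kock
\cite{kock} proves the Segal test for properads over a category of graphs with
more morphisms, using the method of Weber \cite{weber}. The graphical
categories are described again in \cite{ch,hackney}, and the treatment of the
loop without vertices is revised in \cite{hry2}. Strumila \cite{strumila}
treats both tests for modular operads.

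\subsection*{Comparing Horns with Segal Maps}

This note proves both theorems of Hackney, Robertson, and Yau at once, as the
two equivalences
\[
\text{nerve}\iff\text{Segal}\iff\text{strict}.
\]
The first is formal, because a Segal presheaf comes with a composition along
every graph. For the second, suppose that the Segal condition holds for all
graphs smaller than $G$. Then a decoration of $G$ extends uniquely to the union
of the outer faces of $G$. From there it has at most one extension to any inner
horn, and it has an extension to one well-chosen inner horn. These statements
give both directions. None of the three auxiliary results named above is used,
and no lemma of \cite{hry} is assumed. Apart from definitions, we take for
granted only the associativity and unity of graph substitution, which the
definition of a properad already requires.

Several ideas are borrowed. The union of the outer faces is the \emph{external
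boundary} that Cisinski and Moerdijk \cite[\S2]{cm} use for trees. Yau
\cite{yau} passes from unique fillers to the Segal condition by a direct
induction, for trees with group equivariance. The first equivalence is the
usual nerve argument, written out by hand, and the term \emph{active} follows
\cite{ch,hackney}. The proof for trees in \cite{cm} attaches faces one at a
time, using that two inner faces meet in a face of each. This fails for
properads (Example \ref{ex:diamond}), and Lemma \ref{lem:compatible} takes its
place.

\subsection*{Section Summaries}

Section \ref{sec:graphs} contains the two facts about graphs that we need. The
two classes of graphs are argued separately only there, apart from remarks on
the loop without vertices. Section \ref{sec:category} recalls properads and
the graphical category and proves two lemmas about graphical maps. Section
\ref{sec:main} states and proves the theorem.

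\section{Graphs}\label{sec:graphs}

After recalling graph substitution, we introduce the links of a graph, which
will index its inner faces. We then ask when two links can be shrunk together
without shrinking the whole graph.

\subsection{Graphs and Graph Substitution}

A \textbf{graph} $G$ has finite sets $\Vt(G)$ and $\Edge(G)$ of vertices and
edges, and lists $\inp(v)$ and $\out(v)$ of edges for each vertex $v$. Each
edge occurs at most once in all the lists $\inp(v)$ together, and at most once
in all the lists $\out(v)$ together. An edge in both $\out(u)$ and $\inp(v)$ is
\textbf{internal} and runs from $u$ to $v$. The \textbf{inputs} of $G$ are the
edges in no $\out(v)$, and its \textbf{outputs} are the edges in no $\inp(v)$.
These two sets are also ordered. An isomorphism of graphs need not respect any
of the orderings, and it is \textbf{strict} if it respects all of them.

All graphs are non-empty and connected. A graph with a vertex is
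\textbf{ordinary}. The only other graph so far is the single edge $\up$. We
also consider the \textbf{exceptional loop} $\wheel$, which has one edge and no
vertices, inputs, or outputs. A \textbf{corolla} has one vertex and no internal
edges. We write $C_{(m;n)}$ for the corolla with $m$ inputs and $n$ outputs,
ordered as at its vertex, and $C_v$ for this corolla when $m=|\inp(v)|$ and
$n=|\out(v)|$.

\begin{convention}\label{conv:cases}
Two cases are treated together.
\begin{enumerate}
\item In the \textbf{wheel-free case}, graphs have no directed cycles and
$\wheel$ is excluded. The \textbf{degree} of an ordinary graph is
$\deg G=|\Vt(G)|-1$.
\item In the \textbf{wheeled case}, all graphs are allowed, including $\wheel$.
The degree of an ordinary graph is its number of internal edges. The word
\emph{properad} then means \emph{wheeled properad}.
\end{enumerate}
Only ordinary graphs have a degree. Those of degree $0$ are the corollas.
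\end{convention}

Suppose that for each vertex $v$ of $G$ we have a graph $H_v$ with as many
inputs and outputs as $v$. Replacing each $v$ by $H_v$, and joining edges in
order, gives the \textbf{graph substitution} $G(\{H_v\})$. When $H_v=\up$, the
vertex $v$ is erased and its input is identified with its output. We write
$Q(S)$ when $S$ is substituted into one vertex of $Q$ and the other vertices
are left alone. Each of the two classes of graphs is closed under substitution.
Up to strict isomorphism, substitution is associative and has the $C_{(m;n)}$
as units \cite{yj}. If $G$ and all $H_v$ are ordinary, counting vertices or
internal edges gives
\begin{equation}\label{eq:degree}
\deg G(\{H_v\})=\deg G+\sum_v\deg H_v .
\end{equation}

\subsection{Links}

In the wheel-free case the vertices of $G$ form a poset, in which $u<v$ if a
directed path runs from $u$ to $v$. A set $W$ of vertices is \textbf{convex} if
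it contains every vertex lying between two of its elements. If $W$ is convex
and connected, then $W$ and its incident edges form a graph $G_W$. Shrinking
$G_W$ to a vertex gives
\begin{equation}\label{eq:shrink}
G=(G/W)(G_W).
\end{equation}
Here $G/W$ is wheel-free, since a directed cycle in it would come from a
directed path that leaves $G_W$ and returns. For the same reason, if
$G=H(\{S_v\})$ with $H$ wheel-free and all $S_v$ ordinary, then each $S_v$ is
some $G_W$ with $W$ convex and connected.

\begin{definition}
Let $G$ be ordinary. In the wheel-free case, a \textbf{link} of $G$ is a pair
$u<v$ of vertices with no vertex strictly between them. In the wheeled case, a
link is an internal edge.
\end{definition}

Wheel-free links are called closest neighbors in \cite{hry}. The next lemma
identifies the links with the pieces of degree $1$.

\begin{lemma}\label{lem:links}
Let $G$ be ordinary.
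\begin{enumerate}
\item Each link $e$ gives a decomposition $G=(G/e)(B_e)$ with $\deg B_e=1$. Up
to orderings, each decomposition $G=J(B)$ with $\deg B=1$ comes from exactly
one link.
\item If $\deg G>0$, then every vertex of $G$ belongs to some $B_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the wheel-free case, the links are the convex connected sets with two
elements, so (1) follows from the discussion of \eqref{eq:shrink}. In the
wheeled case, let $B_e$ consist of the one or two ends of $e$, with $e$ as its
only internal edge. Form $G/e$ by removing $e$ and merging its ends. Conversely,
a decomposition $J(B)$ is recovered in this way from the internal edge of $B$.

For (2), every vertex $v$ lies on an internal edge, since $G$ is connected and
is not a corolla. This settles the wheeled case. In the wheel-free case it
makes $v$ comparable to another element of a finite poset, so $v$ belongs to a
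link.
\end{proof}

\subsection{Compatible Links}

\begin{definition}
Two links of $G$ are \textbf{compatible} if there is a decomposition
$G=H(\{S_v\})$, with all $S_v$ ordinary and $\deg H>0$, such that each of the
two links is a link of some $S_v$.
\end{definition}

In the wheel-free case, a link of $G$ is a link of $S_v$ as soon as both of its
vertices lie in $S_v$.

\begin{example}\label{ex:diamond}
In the wheel-free case, consider the following graph $G$ and its link
$e=(u<v)$.
\begin{center}
\begin{tikzpicture}[vt/.style={circle,draw,thick,inner sep=0pt,minimum size=7mm},
ar/.style={->,thick}]
\node at (-2,1) {$G$};
\node[vt] (u) at (0,0) {$u$};
\node[vt] (v) at (-1,1) {$v$};
\node[vt] (w) at (1,1) {$w$};
\node[vt] (z) at (0,2) {$z$};
\draw[ar] (u)--(v); \draw[ar] (u)--(w); \draw[ar] (v)--(z); \draw[ar] (w)--(z);
\node at (4,1) {$G/e$};
\node[vt] (uv) at (5,0) {$uv$};
\node[vt] (w2) at (6.2,1) {$w$};
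\node[vt] (z2) at (5,2) {$z$};
\draw[ar] (uv)--(w2); \draw[ar] (w2)--(z2); \draw[ar] (uv)--(z2);
\end{tikzpicture}
\end{center}
The link $v<z$ is not compatible with $e$, because a convex set containing $u$
and $z$ contains every vertex. The other two links are compatible with $e$.
\end{example}

No graph behaves worse than this one.

\begin{lemma}\label{lem:compatible}
Let $e$ be a link of $G$. All the other links of $G$, with at most one
exception, are compatible with $e$.
\end{lemma}

\begin{proof}
Let $e'\neq e$ be a link. Suppose that $G/e=H(I)$, where $\deg H>0$ and $I$
contains the image of $e'$. Substituting $B_e$ back then shows that $e$ and
$e'$ are compatible.

In the wheeled case, $e'$ is a link of $G/e$, and we take $I=B_{e'}$. Then
$\deg H=\deg G-2$, which is positive unless $e$ and $e'$ are the only links.

In the wheel-free case, the vertices of $e'$ have distinct images $p<q$ in
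$G/e$. The interval $[p,q]$ is convex and connected, so \eqref{eq:shrink} gives
$G/e=H(I)$ with $\Vt(I)=[p,q]$. We have $\deg H>0$ unless $p$ is the least and
$q$ is the greatest vertex of $G/e$. At most one pair $(p,q)$ has this
property. Finally, $(p,q)$ determines $e'$, since two links with the same image
would form a triangle with $e$. Three pairwise comparable vertices form a
chain, and the two ends of that chain are not a link.
\end{proof}

\begin{remark}
In the wheel-free case, decompositions of $G$ into ordinary graphs correspond
to the faces of an order polytope, and links correspond to its facets; see
\cite{stanley} and \cite[\S2.1]{galashin}. Lemma \ref{lem:compatible} says that
a facet is disjoint from at most one other facet. This picture motivated the
lemma, but nothing below depends on it.
\end{remark}

\section{Graphical Category}\label{sec:category}

Here we recall from \cite{hry} the notions that occur in the theorem, and we
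prove the properties of graphical maps that its proof requires.

\subsection{Unbiased Properads}

A \textbf{colored object} $\sP$ is a set of colors together with a set
$\sP(\underline c;\underline d)$ for each pair of lists of colors. A
\textbf{$\sP$-decoration} $x$ of a graph assigns a color to each edge, and to
each vertex $v$ an element $x_v\in\sP(\underline c;\underline d)$, where
$\underline c$ and $\underline d$ are the colors of $\inp(v)$ and $\out(v)$.

\begin{definition}\label{def:properad}
A \textbf{properad} is a colored object $\sP$ with an element
$\gamma(G,x)\in\sP(\underline c;\underline d)$ for each strict isomorphism
class of decorated graphs $(G,x)$. Here $\underline c$ and $\underline d$ are
the colors of the inputs and outputs of $G$. There are two axioms.
\begin{enumerate}
\item If $v$ is the vertex of $C_{(m;n)}$, then $\gamma(C_{(m;n)},x)=x_v$.
\item If $x$ decorates $M=G(\{H_v\})$, then $\gamma(M,x)=\gamma(G,x')$, where
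$x'$ has the induced colors and $x'_v=\gamma(H_v,x|_{H_v})$.
\end{enumerate}
A map of properads sends colors to colors and elements to elements, and
preserves $\gamma$.
\end{definition}

This is the unbiased definition, by the free properad monad, of
\cite[\S3.2 and \S9.1]{hry}. It is the form used there to construct the
graphical categories.

The edges and vertices of a graph $G$ form a colored object. The free properad
$\Ga(G)$ on it has as elements the strict isomorphism classes of $G$-decorated
graphs $S$, composed by substitution. A map $\Ga(G)\to\sP$ is the same as a
$\sP$-decoration $x$ of $G$. It sends $S$ to $\gamma(S,x|_S)$, where $x|_S$ is
the decoration pulled back to $S$.

We abbreviate a map $\Ga(H)\to\Ga(G)$ to $f\colon H\to G$. It sends each edge
to an edge and each vertex $v$ to a $G$-decorated graph $f(v)$. For example, a
substitution $M=G(\{H_v\})$ has a \textbf{substitution map} $G\to M$, sending
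$v$ to $H_v$. It also has \textbf{inclusions} $H_v\to M$, sending edges to
edges and vertices to vertices. In the wheeled case an inclusion may identify
two edges.

\subsection{Coface Maps and Subgraphs}

\begin{definition}\label{def:graphical}
\leavevmode
\begin{enumerate}
\item Let $\deg B=1$. A substitution map $J\to J(B)$ is an \textbf{inner coface
map}, and an inclusion $S\to B(S)$ is an \textbf{outer coface map}. In the
wheeled case, the substitution map $C_{(0;0)}\to\wheel$ is also an inner coface
map.
\item A \textbf{subgraph} is a composite of outer coface maps and isomorphisms.
It is \textbf{proper} if it is not an isomorphism.
\item The \textbf{image} of $f\colon H\to G$ is the $G$-decorated graph
$f(H)=H(\{f(v)\})$. Thus $f$ has a \textbf{canonical factorization}
\[
H\xrightarrow{\ a\ }f(H)\xrightarrow{\ i\ }G,
\]
where $a$ is the substitution map and $i$ is given by the decoration.
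\item The map $f$ is \textbf{graphical} if $i$ is a subgraph, and
\textbf{active} if $i$ is an isomorphism.
\end{enumerate}
The \textbf{graphical category} $\Ga$ consists of the graphs and the graphical
maps.
\end{definition}

In \cite{hry}, the graphs of degree $1$ are called partially grafted corollas
in the wheel-free case, and dioperadic graphs and contracted corollas in the
wheeled case. The wheeled category is written $\Ga_\wheel$ there. Every named
class of maps is understood to be closed under composition with isomorphisms.

Lemma \ref{lem:links} gives a direct description of subgraphs.

\begin{lemma}\label{lem:subgraph}
The subgraphs are exactly the inclusions $S\to Q(S)$.
\end{lemma}

\begin{proof}
Inclusions are closed under composition by associativity, so each subgraph is
an inclusion. For the converse we use induction on $\deg Q$. If $\deg Q=0$, the
inclusion is an isomorphism. Otherwise choose a link $e$ of $Q$ such that $B_e$
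contains the vertex receiving $S$. The inclusion factors as
\[
S\longrightarrow B_e(S)\longrightarrow (Q/e)\bigl(B_e(S)\bigr)=Q(S).
\]
The first map is an outer coface map, and the second is a subgraph by
induction.
\end{proof}

In particular, every inclusion $H_v\to G(\{H_v\})$ is a subgraph. This covers
the corolla $\xi_v\colon C_v\to G$ at a vertex. It also covers each edge
$\up\to G$, as one sees by placing a new vertex on that edge. By
\eqref{eq:degree}, a proper subgraph of an ordinary graph either has smaller
degree or has no vertices.

The lemma also shows why graphical maps compose. Given graphical maps
$h\colon H'\to H$ and $f\colon H\to G$, write $H=Q(h(H'))$. Then
\begin{equation}\label{eq:composite}
f(H)=Q'\bigl((fh)(H')\bigr),
\end{equation}
where $Q'$ comes from $Q$ by substituting $f(v)$ into each vertex $v$ other
than the one receiving $h(H')$. So $(fh)(H')\to f(H)\to G$ is a subgraph.

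\begin{convention}\label{conv:loop}
In the wheeled case, the outer coface map $\up\to\wheel$ is an isomorphism of
properads, although it is not an isomorphism of graphs. It is counted as an
isomorphism of $\Ga$ in \cite{hry}, and it is not in \cite[\S2]{hry2}. We allow
either choice. The first choice adds the subgraphs $\wheel\cong\up\to G$ to
those in Lemma \ref{lem:subgraph}, so that every map whose image has no
vertices is graphical. A composite with such a map again has an image without
vertices, so $\Ga$ is still a category. All proofs below apply to both choices.
\end{convention}

From now on, all maps between graphs are graphical.

\subsection{Refinements}

Call a substitution map $H\to H(\{S_v\})$ a \textbf{refinement} if $H$ and all
$S_v$ are ordinary. By Lemma \ref{lem:links}, the inner coface maps into an
ordinary graph $G$ are the refinements
\[
p_e\colon G/e\longrightarrow G,
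\]
one for each link $e$, up to isomorphism of the source. We need three
properties of refinements.

\begin{lemma}\label{lem:refinement}
Let $f\colon H\to G$ be a refinement.
\begin{enumerate}
\item A map $h\colon H'\to H$ is active if and only if $fh$ is active.
\item Each active map from a corolla to $G$ factors uniquely through $f$.
\item If a link $e$ of $G$ is a link of some $f(w)$, then $f$ factors through
$p_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $h(H')$ has no vertices, then neither does $(fh)(H')$, and neither map
is active. Otherwise both images are ordinary. In the notation of
\eqref{eq:composite}, $h$ is then active exactly when $Q$ is a corolla, and
$fh$ is active exactly when $Q'$ is a corolla. These conditions agree, since
$\deg Q'\geq\deg Q$, and $Q'=Q$ when $Q$ is a corolla.

(2) An active map from a corolla $C$ to $G$ sends the vertex to $G$ itself,
with some ordering of its inputs and outputs. So it amounts to a pair of
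bijections from the inputs and outputs of $C$ to those of $G$. The same holds
for $H$, and $f$ is bijective on inputs and on outputs. Hence there is exactly
one active lift, and every lift is active by (1).

(3) Write $f(w)=(f(w)/e)(B_e)$. Let $J$ be obtained from $H$ by substituting
$f(w)/e$ into $w$ and $f(v)$ into each $v\neq w$. Then $G=J(B_e)$, so $J=G/e$,
and $f$ is the composite $H\to J\to G$.
\end{proof}

\subsection{Nerves, Horns, and Segal Maps}

A \textbf{graphical set} is a presheaf of sets on $\Ga$, and $\Ga[G]$ denotes
the one represented by $G$. The \textbf{nerve} of a properad $\sP$ is the
graphical set $N\sP$ whose value at $G$ is the set of properad maps
$\Ga(G)\to\sP$.

\begin{definition}
A \textbf{face} of $G$ is a coface map into $G$, taken up to isomorphism of its
source. The \textbf{inner horn} at an inner face is the union in $\Ga[G]$ of
the images of all the other faces. A graphical set $\sK$ is a \textbf{strict
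$\infty$-properad} if each map from an inner horn to $\sK$ extends uniquely to
$\Ga[G]$.
\end{definition}

For a link $d$ of $G$, we write $\Lambda^d[G]$ for the inner horn at $p_d$.

A graphical set $\sK$ has an underlying colored object $\sP_\sK$. Its set of
colors is $\sK(\up)$. The sets $\sP_\sK(\underline c;\underline d)$ are the
fibers of the maps $\sK(C_{(m;n)})\to\sK(\up)^m\times\sK(\up)^n$ given by
restriction to the edges.

\begin{definition}
Let $\sK(G)_1$ be the set of $\sP_\sK$-decorations of $G$. The \textbf{Segal
map}
\[
\chi_G\colon\sK(G)\longrightarrow\sK(G)_1
\]
restricts an element to the edges of $G$ and to the corollas $\xi_v$. We say
that $\sK$ satisfies the \textbf{Segal condition} if every $\chi_G$ is a
bijection. It is \textbf{Segal below $n$} if $\chi_G$ is a bijection for all
ordinary $G$ of degree less than $n$.
\end{definition}

The map $\chi_G$ is always a bijection for $\up$ and for corollas. It is also
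one for $\wheel$ when $\up\to\wheel$ is invertible. So this is the Segal
condition of \cite{hry}, or that of \cite{hry2} under the second choice in
Convention \ref{conv:loop}.

\section{Characterization of Strict \texorpdfstring{$\infty$}{Infinity}-(Wheeled) Properads}
\label{sec:main}

We can now prove the theorem. Its wheel-free case is \cite[Theorem 7.42]{hry},
and its wheeled case is \cite[Theorem 10.33]{hry}.

\begin{theorem}[Hackney--Robertson--Yau]\label{thm:main}
In either case of Convention \ref{conv:cases}, these three conditions on a
graphical set $\sK$ are equivalent.
\begin{enumerate}
\item It is isomorphic to the nerve of a properad.
\item It satisfies the Segal condition.
\item It is a strict $\infty$-properad.
\end{enumerate}
\end{theorem}

We first dispose of the equivalence of (1) and (2). Two lemmas then compare
decorations with maps out of inner horns.

\subsection{Nerves Are the Graphical Sets Satisfying the Segal Condition}

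\begin{lemma}\label{lem:nerve}
Conditions (1) and (2) of Theorem \ref{thm:main} are equivalent.
\end{lemma}

\begin{proof}
The colored object underlying $N\sP$ is $\sP$, and $(N\sP)(G)$ is the set of
$\sP$-decorations of $G$. So a nerve satisfies the Segal condition.

Conversely, let $\sK$ satisfy the Segal condition. For a graph $G$ with $m$
inputs and $n$ outputs, let $c_G\colon C_{(m;n)}\to C_{(m;n)}(G)=G$ be the
substitution map. Each $\sP_\sK$-decoration of $G$ is $\chi_G(y)$ for a unique
$y\in\sK(G)$, and we set
\[
\gamma\bigl(G,\chi_G(y)\bigr)=c_G^*\,y .
\]
This has the required colors and is invariant under strict isomorphisms. The
first axiom of Definition \ref{def:properad} holds because $c_G$ is the
identity for $G=C_{(m;n)}$.

Let $f\colon H\to G$ be a map, let $v$ be a vertex of $H$, and let
$y\in\sK(G)$. The map $i\colon f(v)\to f(H)\to G$ is a subgraph by Lemma
\ref{lem:subgraph}. We have $f\xi_v=i\,c_{f(v)}$, and the decoration
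$\chi_G(y)$ pulls back along $i$ to $\chi_{f(v)}(i^*y)$. Therefore
\begin{equation}\label{eq:natural}
\chi_H(f^*y)_v=c_{f(v)}^*\,i^*y=\gamma\bigl(f(v),\chi_G(y)|_{f(v)}\bigr).
\end{equation}

For the second axiom, let $s\colon G\to M=G(\{H_v\})$ be the substitution map,
and write $x=\chi_M(y)$. Then $x'=\chi_G(s^*y)$ by \eqref{eq:natural}. Since
$s\,c_G=c_M$, we get
\[
\gamma(G,x')=c_G^*\,s^*y=c_M^*\,y=\gamma(M,x).
\]
So $\sP_\sK$ is a properad. The bijections
$\chi_G\colon\sK(G)\to\sK(G)_1=(N\sP_\sK)(G)$ commute with each $f^*$. This is
clear on edges, and on vertices it is \eqref{eq:natural}.
\end{proof}

\subsection{Maps from the Outer Boundary}

For $\deg G>0$, let the \textbf{outer boundary} $\ob[G]\subseteq\Ga[G]$ be the
union of the images of the outer faces. It consists of the maps into $G$ that
are not active. Indeed, a proper subgraph factors through an outer face by
definition, and a map that factors through an outer face has a proper subgraph
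as its image. In particular, $\ob[G]$ contains the edges and the corollas
$\xi_v$, so there is a restriction map
\[
\rho\colon\Hom\bigl(\ob[G],\sK\bigr)\longrightarrow\sK(G)_1 .
\]

\begin{lemma}\label{lem:boundary}
If $\deg G=n>0$ and $\sK$ is Segal below $n$, then $\rho$ is a bijection.
\end{lemma}

\begin{proof}
Fix $x\in\sK(G)_1$. Let $f\colon H\to G$ be non-active, with canonical
factorization $H\xrightarrow{a}S\xrightarrow{i}G$. Since $S$ is a proper
subgraph, $\chi_S$ is a bijection. (The case $S=\wheel$ occurs only when
$\up\to\wheel$ is invertible.) Let $x_S\in\sK(S)$ be the element with
decoration $x|_S$. Any $\varphi$ with $\rho(\varphi)=x$ sends $i$ to $x_S$, and
so it satisfies
\[
\varphi(f)=a^*x_S .
\]
Hence $\rho$ is injective.

For surjectivity, take this formula as the definition of $\varphi$. Given
$h\colon H'\to H$, let $H'\xrightarrow{a'}S'\xrightarrow{i'}S$ be the canonical
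factorization of $ah$. Then $(ii')a'$ is the canonical factorization of $fh$.
The elements $x_{S'}$ and $(i')^*x_S$ have the same decoration, so they are
equal. Therefore
\[
\varphi(fh)=(a')^*x_{S'}=(a')^*(i')^*x_S=h^*a^*x_S=h^*\varphi(f).
\]
Thus $\varphi$ is a map of graphical sets, and $\rho(\varphi)=x$ by
construction.
\end{proof}

\subsection{Maps from Inner Horns}

The horn $\Lambda^d[G]$ is obtained from $\ob[G]$ by adding the inner faces
$p_e$ with $e\neq d$. A map on $\ob[G]$ will determine a value on each of these
faces. The one real question is whether the values agree on corollas that map
onto all of $G$. Lemma \ref{lem:compatible} lets us choose $d$ so that they do.

\begin{lemma}\label{lem:horn}
Let $\deg G=n>0$, and let $\sK$ be Segal below $n$. The restriction map
\[
\beta_d\colon\Hom\bigl(\Lambda^d[G],\sK\bigr)\longrightarrow
\Hom\bigl(\ob[G],\sK\bigr)
\]
is injective for every link $d$ of $G$, and bijective for at least one.
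\end{lemma}

\begin{proof}
If $n=1$, then $G$ has a single link $d$, and $\Lambda^d[G]=\ob[G]$. So let
$n\geq2$, and fix $\varphi\colon\ob[G]\to\sK$.

Let $e$ be any link. By Lemma \ref{lem:refinement}(1), $p_e$ carries $\ob[G/e]$
into $\ob[G]$. Since $0<\deg(G/e)<n$, Lemma \ref{lem:boundary} and the
bijectivity of $\chi_{G/e}$ show that
$\sK(G/e)\to\Hom(\ob[G/e],\sK)$ is a bijection. So there is a unique
$y_e\in\sK(G/e)$ such that
\begin{equation}\label{eq:ye}
a^*y_e=\varphi(p_e\,a)\qquad\text{for every non-active map $a$ into $G/e$.}
\end{equation}
An extension of $\varphi$ to $\Lambda^d[G]$ must send $p_e$ to $y_e$ for each
$e\neq d$. Hence every $\beta_d$ is injective.

Now pick a link $e_0$. Let $d$ be the exception in Lemma \ref{lem:compatible}
for $e_0$, or let $d=e_0$ if there is no exception. Every link other than $d$
is then equal to $e_0$ or compatible with it. By \eqref{eq:ye} and Lemma
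\ref{lem:refinement}(1), the rule $p_e\,a\mapsto a^*y_e$ agrees with $\varphi$
on non-active maps. So it extends $\varphi$ to $\Lambda^d[G]$, provided that
\begin{equation}\label{eq:agree}
a^*y_e=b^*y_{e'}
\end{equation}
whenever $e,e'\neq d$ and $f=p_e\,a=p_{e'}\,b\colon H\to G$ is active.

We may assume that $f$ is a refinement. Indeed, $f$, $a$, and $b$ send the same
vertices of $H$ to $\up$. Let $\sigma\colon H\to H'$ be the substitution map
that erases these vertices. Then $a=a'\sigma$ and $b=b'\sigma$, where $a'$ and
$b'$ take the old values on the remaining vertices. They have the same images
as $a$ and $b$, so they are graphical. As $\sigma$ hits every edge and vertex
of $H'$, we have $p_e\,a'=p_{e'}\,b'$. This map is a refinement, because its
image is the ordinary graph $G$ and it sends no vertex to $\up$. It suffices to
prove \eqref{eq:agree} for $a'$ and $b'$.

Two cases remain.
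\begin{enumerate}
\item \emph{Suppose that $\deg H>0$.} The map $a$ is active by Lemma
\ref{lem:refinement}(1), so it is a refinement, and $\deg H\leq\deg(G/e)<n$.
Thus $\chi_H$ is injective. No corolla $\xi_v\colon C_v\to H$ is active. By
Lemma \ref{lem:refinement}(1), neither are $f\xi_v$, $a\xi_v$, and $b\xi_v$.
So \eqref{eq:ye} gives
\[
\xi_v^*\,a^*y_e=\varphi(f\xi_v)=\xi_v^*\,b^*y_{e'}
\]
for every vertex $v$, and \eqref{eq:agree} follows. This case holds for all
links $e$ and $e'$, including $d$.

\item \emph{Suppose that $H$ is a corolla.} By Lemma \ref{lem:refinement}(2),
for each link $l$ there is a unique $f_l$ with $f=p_l f_l$. In particular
$a=f_e$ and $b=f_{e'}$. So it is enough to show that
$f_l^*y_l=f_{e_0}^*y_{e_0}$ for each link $l$ compatible with $e_0$.

By compatibility and Lemma \ref{lem:refinement}(3), there is a refinement
$g\colon J\to G$ with $\deg J>0$ and factorizations
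$g=p_l\,g_l=p_{e_0}\,g_{e_0}$. Write $f=gc$ by Lemma \ref{lem:refinement}(2).
Uniqueness gives $f_l=g_l\,c$ and $f_{e_0}=g_{e_0}\,c$. The first case, applied
to $g$, now yields
\[
f_l^*y_l=c^*g_l^*y_l=c^*g_{e_0}^*y_{e_0}=f_{e_0}^*y_{e_0}.
\]
\end{enumerate}
This proves \eqref{eq:agree}, so $\beta_d$ is surjective for the chosen $d$.
\end{proof}

\subsection{The Segal Condition Is Equivalent to Unique Filling}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:nerve}, it remains to compare (2) and (3).

The edge $\up$ and the corollas have no inner faces, and their Segal maps are
bijections. In the wheeled case, the faces of $\wheel$ are the inner face
$C_{(0;0)}\to\wheel$ and the outer face $\up\to\wheel$. Its inner horn is
therefore the image of $\Ga[\up]\to\Ga[\wheel]$. This map is injective, since
$\up\to\wheel$ is an isomorphism of properads. So unique filling for this horn
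says exactly that $\chi_\wheel\colon\sK(\wheel)\to\sK(\up)$ is a bijection.

Every other graph $G$ has positive degree $n$. For each link $d$, its Segal map
is the composite of restrictions
\[
\sK(G)\xrightarrow{\ \alpha_d\ }\Hom\bigl(\Lambda^d[G],\sK\bigr)
\xrightarrow{\ \beta_d\ }\Hom\bigl(\ob[G],\sK\bigr)
\xrightarrow{\ \rho\ }\sK(G)_1 ,
\]
and unique filling for $\Lambda^d[G]$ says that $\alpha_d$ is a bijection.

Assume (2). Then $\rho\beta_d\alpha_d$ is a bijection, and $\rho\beta_d$ is
injective by Lemmas \ref{lem:boundary} and \ref{lem:horn}. So every $\alpha_d$
is a bijection, which gives (3).

Assume (3), and suppose by induction that $\sK$ is Segal below $n$. By the same
two lemmas, $\rho\beta_d$ is a bijection for some $d$. Since $\alpha_d$ is a
bijection, so is $\chi_G$. This gives (2).
\end{proof}

\begin{remark}
The last paragraph uses a single inner horn of each graph, namely the one
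chosen in Lemma \ref{lem:horn}, and that choice does not depend on $\sK$. So
unique filling for these horns, and for the horn of $\wheel$ in the wheeled
case, already implies unique filling for all inner horns.
\end{remark}

\end{document}
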